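\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}_q}
\newcommand{\B}{\mathcal{B}_q}
\newcommand{\hB}{\widehat{\mathcal{B}}_q}
\newcommand{\hW}{\widehat{W}}
\newcommand{\Uq}{U_q^\sigma\big(\gl(m,n)\big)}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title{Schur-Weyl reciprocity for the quantum superalgebra\\ by polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Moon and Mitsuhashi that $\Uq$ and the
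Iwahori-Hecke algebra of type $A$ generate each other's commutants on $V^{\otimes r}$, for all
$m$, $n$ and $r$. We adjoin $r$ even basis vectors to $V$. The relation between the Chevalley
generators $e_i$ and $f_i$ then makes every weight space a direct summand of the multilinear one,
where an intertwiner is determined by a single value. The proof of the reciprocity uses no
specialization of $q$, no previously known case, and no classification of irreducible modules.
The hook decomposition of $V^{\otimes r}$ then follows from Pieri's rule.
\end{abstract}

\section{Introduction}
Schur \cite{Schur} discovered that the general linear group and the symmetric group generate each
other's commutants on a tensor space, so that the representations of one can be studied through
those of the other. Sergeev \cite{Ser} and Berele-Regev \cite{B-R} found the corresponding
theorem for the Lie superalgebra $\gl(m,n)$. Jimbo \cite{Jimbo} found it for $U_q(\gl_m)$ and the
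Iwahori-Hecke algebra.

The common generalization is due to Moon \cite{Moon} and Mitsuhashi \cite{Mit}. Let $V$ be the
vector representation of $\Uq$ over $\mathbb{Q}(q)$, and let $\A$ and $\B$ be the images of the
Iwahori-Hecke algebra and of $\Uq$ in $\End V^{\otimes r}$. The main theorem of \cite{Mit}
(Theorem 4.4 there) states that
\begin{equation}\label{main}
\End_{\B}V^{\otimes r}=\A,\qquad \End_{\A}V^{\otimes r}=\B .
\end{equation}
Both authors compare dimensions with the case $q=1$, which they take from \cite{B-R}. Moon also
uses the complete reducibility and the branching rule of Benkart-Kang-Kashiwara \cite{B-K-K}.

A direct proof was given by Itoh \cite{Itoh} for $n=0$, and Jian-Wu \cite{J-W} extended it to the
super case. Itoh's method enlarges the tensor algebra by the Iwahori-Hecke algebra of infinite
rank and constructs $q$-derivations on the result. One shows that these are well defined, computes
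their commutation relations, and expresses the quantum root vectors through them. An Euler operator
and a reordering of products of derivations then give the reciprocity.

In this paper, we prove \eqref{main} with the Chevalley generators alone. We add $r$ even vectors
to the basis of $V$, and let $\Omega$ be the weight space in which each new vector occurs once.
Once the two actions are known to commute, there are three steps, each a few lines long.
\begin{enumerate}
\item A product of $e_i$'s embeds any weight space of $V^{\otimes r}$ in $\Omega$, and a multiple
of a product of $f_i$'s is a left inverse.
\item One vector generates $\Omega$ under either of the two actions.
\item An operator of the enlarged quantum superalgebra which preserves $V^{\otimes r}$ acts on it
as an element of $\B$.
\end{enumerate}
These steps need only the relation for $[e_i,f_j]$ and the fact that certain coefficients are not
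zero. In particular the signs of the super case play no part in them. No derivations, root vectors
or Serre relations occur. Apart from the definition of the representations, the only result quoted
in the proof of \eqref{main} is the density theorem.

The ingredients have a history. Polarization with auxiliary variables goes back to Capelli; see
Brini-Teolis \cite{B-T} for its superalgebraic form. The multilinear weight space and the passage
from a larger rank to a smaller one are standard tools for Schur algebras
\cite[Chapter 6]{Green}. Identities of the kind behind step (1) are used by Doty-Green \cite{D-G}
to present affine $q$-Schur algebras. They also appear as the ``explosion'' of strands in web
categories, where Schur-Weyl reciprocity is an input (see for example \cite[\S5.4]{B-K}).
Recovering an intertwiner from its value on a generator is the principle of Itoh's proof as well.
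Our contribution is to observe that (1)--(3) suffice for the whole of \eqref{main}.

Sections 2 and 3 describe the two actions, and Section 4 proves \eqref{main}. In Section 5 we
recover the decomposition of the tensor space given in \cite[Theorem 5.1]{Mit}.

\section{The action of the Iwahori-Hecke algebra on the tensor space}
Let $\K=\mathbb{Q}(q)$ with $q$ an indeterminate, and put $z=q-q^{-1}$. We fix integers
$m,n\ge0$ and $r\ge1$ with $m+n\ge1$. All algebras are unital. The Iwahori-Hecke algebra $\Hk_r$
is the $\K$-algebra with generators $T_1,\dots,T_{r-1}$ and relations
\begin{equation}\label{hecke}
T_k^2=zT_k+1,\quad T_kT_{k+1}T_k=T_{k+1}T_kT_{k+1},\quad T_kT_l=T_lT_k\ \ (|k-l|>1).
\end{equation}

We call $1,\dots,m+n$ \emph{letters}. The parity of a letter $a$ is $|a|=0$ if $a\le m$ and
$|a|=1$ if $a>m$. Put
\[
q_a=q^{(-1)^{|a|}},\qquad t_a=(-1)^{|a|}q_a .
\]
Thus $t_a$ is $q$ or $-q^{-1}$, and in both cases $t_a=z+t_a^{-1}$.

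Let $V$ be the $\K$-vector space with basis $v_1,\dots,v_{m+n}$, and let $W=V^{\otimes r}$. We call
the basis vectors $v_{a_1\cdots a_r}=v_{a_1}\otimes\cdots\otimes v_{a_r}$ \emph{words}. The
\emph{weight} of a word is the sequence $\mu=(\mu_a)$, where $\mu_a$ counts the occurrences of the
letter $a$. Let $W_\mu$ be the span of the words of weight $\mu$, and let $1_\mu$ be the projection
of $W=\bigoplus_\mu W_\mu$ onto $W_\mu$.

As in \cite{Mit}, let $T$ act on $V\otimes V$ from the right by
\begin{equation}\label{T}
v_{ab}T=
\begin{cases}
t_a\,v_{aa}&\text{if $a=b$,}\\
(-1)^{|a||b|}v_{ba}+z\,v_{ab}&\text{if $a<b$,}\\
(-1)^{|a||b|}v_{ba}&\text{if $a>b$.}
\end{cases}
\end{equation}
Let $T_k$ act on $W$ as $T$ in the positions $k,k+1$, and let $\A\subset\End W$ be the algebra
generated by these operators. This is the sign $q$-permutation representation of $\Hk_r$. The proof
of \eqref{main} will not use that the operators satisfy \eqref{hecke}; we obtain this as a
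by-product in Remark \ref{braid}.

\begin{Prop}\label{A}
\begin{enumerate}
\item $W_\mu=u\A$ for every word $u$ of weight $\mu$.
\item The $\A$-module $W$ is completely reducible.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The $T_k$ preserve weights. Exchanging two different letters in the positions $k,k+1$ of $u$
gives $\pm uT_k$ or $\pm u(T_k-z)$. Such exchanges lead to every word of weight $\mu$.

(2) Consider the bilinear form on $W$ for which the words are orthonormal. It is anisotropic,
because a nonempty sum of nonzero squares in $\mathbb{Q}(q)$ is not zero. Each $T_k$ is
self-adjoint by \eqref{T}. Hence the orthogonal complement of a submodule is a complementary
submodule.
\end{proof}

\section{The action of the quantum superalgebra $\Uq$}
We use the conventions of \cite{B-K-K} and \cite{Mit}. The Hopf algebra $\Uq$ has generators
$\sigma$, $q^h$ ($h\in\mathbb{Z}^{m+n}$) and $e_i,f_i$ ($1\le i<m+n$). They act on $V$ by
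\[
\sigma v_a=(-1)^{|a|}v_a,\quad q^hv_a=q^{h(a)}v_a,\quad
e_iv_a=\delta_{a,i+1}v_i,\quad f_iv_a=\delta_{a,i}v_{i+1}.
\]
Put $p(i)=\delta_{i,m}$. Let $K_i$ be the element $q^h$ which multiplies $v_i$ by $q_i$, multiplies
$v_{i+1}$ by $q_{i+1}^{-1}$, and fixes the other $v_a$. (It is written $q^{\ell_ih_i}$ in
\cite{Mit}.) The comultiplication gives the representation $\rho_r$ on $W$ with
$\rho_r(\sigma)=\sigma^{\otimes r}$, $\rho_r(q^h)=(q^h)^{\otimes r}$ and
\begin{equation}\label{ef}
\begin{split}
\rho_r(e_i)&=\sum_{k=1}^r(\sigma^{p(i)})^{\otimes k-1}\otimes e_i\otimes(K_i^{-1})^{\otimes r-k},\\
\rho_r(f_i)&=\sum_{k=1}^r(\sigma^{p(i)}K_i)^{\otimes k-1}\otimes f_i\otimes\Id^{\otimes r-k}.
\end{split}
\end{equation}
Let $\B$ be the image of $\rho_r$. From now on we omit the symbol $\rho_r$.

By \eqref{ef}, $e_i$ sends a word to a linear combination, with all coefficients nonzero, of the
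words obtained by changing one letter $i+1$ to $i$. In the same sense, $f_i$ changes one letter $i$
to $i+1$. The only defining relation of $\Uq$ that we need is
\begin{equation}\label{rel}
e_if_j-(-1)^{p(i)p(j)}f_je_i=\delta_{ij}\,\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}} .
\end{equation}

\begin{Prop}\label{B}
The algebra $\B$ contains every $1_\mu$. It is spanned by the operators $EF1_\mu$, where $E$ is a
monomial in the $e_i$ and $F$ is a monomial in the $f_i$, both possibly empty.
\end{Prop}
\begin{proof}
The operators $\sigma$ and $q^h$ are scalars on each $W_\mu$, and the $q^h$ separate the weights.
Hence $1_\mu\in\B$ by Lagrange interpolation. Since $e_i$ and $f_i$ map weight spaces into weight
spaces, $\B$ is spanned by the $M1_\mu$ with $M$ a monomial in the $e_i$ and $f_i$. By
\eqref{rel}, we may replace a factor $f_je_i$ of $M$ by $\pm e_if_j$ modulo terms with a shorter
monomial. Induction on the length of $M$ completes the proof.
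\end{proof}

\section{Schur-Weyl reciprocity by polarization}
We first check that the two actions commute. This is the only computation with signs in the paper.

\begin{Prop}\label{comm}
Every element of $\B$ commutes with every element of $\A$.
\end{Prop}
\begin{proof}
The operator $T$ commutes with $D\otimes D$ for every diagonal operator $D$ on $V$. So $T_k$
commutes with $\sigma$, with $q^h$, and with all summands in \eqref{ef} other than the $k$-th and
the $(k+1)$-st. It therefore suffices to treat $e_i$ and $f_i$ when $r=2$. Put $j=i+1$. We
distinguish words by the number of their letters lying in $\{i,j\}$, a number preserved by $e_i$,
$f_i$ and $T$. If it is zero, then $e_i$ and $f_i$ act as zero.

\smallskip\noindent
Case 1: one letter lies in $\{i,j\}$. Let $c$ be the other letter, and let $(g,a,b)$ be
$(e_i,j,i)$ or $(f_i,i,j)$. Then $g$ maps the pair
\[
\big(v_{ac},\,(-1)^{|a||c|}v_{ca}\big)\quad\text{to the pair}\quad
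\big(v_{bc},\,(-1)^{|b||c|}v_{cb}\big),
\]
and kills the latter. The matrix of $T$ is the same for both pairs, because $a<c$ if and only if
$b<c$.

\smallskip\noindent
Case 2: both letters lie in $\{i,j\}$. Put $x=v_{ij}$ and $y=(-1)^{|i|}v_{ji}$. Then $xT=y+zx$,
$yT=x$, and
\begin{align*}
e_iv_{ii}&=0,& e_ix&=v_{ii},& e_iy&=t_i^{-1}v_{ii},& e_iv_{jj}&=(-1)^{|j|}(t_jx+y),\\
f_iv_{jj}&=0,& f_ix&=v_{jj},& f_iy&=t_j^{-1}v_{jj},& f_iv_{ii}&=(-1)^{|i|}(t_ix+y).
\end{align*}
From $t_a=z+t_a^{-1}$ we get $(t_ax+y)T=t_a(t_ax+y)$, which gives the commutativity on $v_{ii}$ and
$v_{jj}$. We also get $e_i(xT)=t_iv_{ii}=(e_ix)T$ and $e_i(yT)=v_{ii}=(e_iy)T$. The same equations
hold for $f_i$, with $t_j$ and $v_{jj}$ in place of $t_i$ and $v_{ii}$.
\end{proof}

Now we adjoin $r$ \emph{new letters} $1-r,\dots,-1,0$, all of them even. Up to a shift of indices,
this replaces $(m,n)$ by $(m+r,n)$. We write $\hW$ and $\hB$ for the resulting tensor space and the
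resulting image of the quantum superalgebra. Everything proved so far applies to them. The space
$W$ is the sum of the weight spaces of $\hW$ that involve no new letter. The operators $T_k$, and
the operators $e_i,f_i$ with $i\ge1$, restrict on $W$ to the original ones.

Let $\Omega$ be the weight space of $\hW$ in which each new letter occurs exactly once, and fix a
word $w\in\Omega$.

\begin{Prop}\label{polar}
For each weight $\mu$ of $W$ there are $E_\mu,F_\mu\in\hB$ such that
\[
E_\mu W_\mu\subset\Omega,\qquad F_\mu\Omega\subset W_\mu,\qquad
F_\mu E_\mu=\Id\ \text{ on }W_\mu .
\]
\end{Prop}
\begin{proof}
Let $\nu$ be a weight of $\hW$ with $\nu_i=0$ and $\nu_{i+1}=k>0$. Let $\nu'$ be the weight obtained
by changing one $i+1$ to $i$; we call $\nu\to\nu'$ a \emph{step}. On $\hW_\nu$ we have $f_i=0$ and
$K_i=q^{\pm k}$. By \eqref{rel}, the composite
\[
\hW_\nu\xrightarrow{\ e_i\ }\hW_{\nu'}\xrightarrow{\ f_i\ }\hW_\nu
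\]
is therefore the nonzero scalar $\pm(q^k-q^{-k})/(q-q^{-1})$.

A sequence of steps leads from $\mu$ to the weight of $\Omega$. Indeed, for $s=1,\dots,r$ in turn,
take one copy of the smallest positive letter still present and lower it, one unit at a time, to
$s-r$. The letter created is each time absent beforehand, so each of these moves is a step. Let
$E_\mu$ be the composite of the $e_i$ along this sequence. Let $F_\mu$ be the composite of the $f_i$
along the reversed sequence, divided by the product of the scalars above.
\end{proof}

\begin{Prop}\label{cyclic}
$W\subset\hB w$.
\end{Prop}
\begin{proof}
Let $u\in\Omega$ be a word, and let $u'$ be obtained from $u$ by interchanging two new letters $i$
and $i+1$. Then $e_iu$ is a nonzero multiple of the word which has $i$ in both of their positions.
Hence $f_ie_iu=cu+c'u'$ with $c'\neq0$, and so $u'\in\hB u$. These interchanges generate all
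permutations of the new letters, so $\Omega\subset\hB w$. Finally, $W_\mu=F_\mu\Omega$ by
Proposition \ref{polar}.
\end{proof}

\begin{Prop}\label{descent}
If $b\in\hB$ and $bW\subset W$, then $b|_W\in\B$.
\end{Prop}
\begin{proof}
Write $\hW=W\oplus N$, where $N$ is spanned by the words containing a new letter, and let $\pr$ be
the projection onto $W$. By Proposition \ref{B} for $\hB$, it suffices to show that each
$\pr\circ EF1_\nu|_W$ lies in $\B$. Every $f_i$ preserves $W$, and kills $W$ if $i\le0$. Every $e_i$
preserves $N$, and maps $\hW$ into $N$ if $i\le0$. So our operator is zero unless $\nu$ is a weight
of $W$ and all indices in $E$ and $F$ are positive. In that case it is a product of elements
of $\B$.
\end{proof}

We can now prove the reciprocity.

\begin{Theo}[\cite{Moon}, \cite{Mit}]\label{SW}
$\End_{\A}V^{\otimes r}=\B$ and $\End_{\B}V^{\otimes r}=\A$.
\end{Theo}
\begin{proof}
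We have $\B\subset\End_{\A}W$ by Proposition \ref{comm}. Conversely, let $X\in\End_{\A}W$. For each
weight $\mu$ of $W$, Proposition \ref{cyclic} gives $b_\mu\in\hB$ with
\[
XF_\mu w=b_\mu w .
\]
The maps $XF_\mu$ and $b_\mu$ from $\Omega$ to $\hW$ both commute with the $T_k$, and $w$ generates
$\Omega$ under the $T_k$ by Proposition \ref{A}(1). So they agree on $\Omega$. By Proposition
\ref{polar},
\[
X=\sum_\mu XF_\mu E_\mu1_\mu=\sum_\mu b_\mu E_\mu1_\mu\qquad\text{on }W .
\]
The last sum belongs to $\hB$, so $X\in\B$ by Proposition \ref{descent}. This proves the first
equality.

By the density theorem \cite[Chapter XVII, \S3]{Lang}, an algebra of operators which acts completely
reducibly on a finite dimensional vector space equals its double commutant. Hence the second
equality follows from the first and Proposition \ref{A}(2).
\end{proof}

\begin{Rem}\label{braid}
Proposition \ref{polar} also shows that the operators $T_k$ satisfy \eqref{hecke}. In the standard
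basis $\{T_g\mid g\in\mathfrak{S}_r\}$ of $\Hk_r$, the product $T_gT_k$ is $T_{gs_k}$ if
$g(k)<g(k+1)$ and $T_{gs_k}+zT_g$ otherwise, where $s_k=(k,k+1)$. Comparing with \eqref{T}, we see
that $T_g\mapsto v_{1-g(1)}\otimes\cdots\otimes v_{1-g(r)}$ identifies the right regular
representation with $\Omega$. So \eqref{hecke} holds on $\Omega$. It then holds on $W_\mu$, since
$E_\mu:W_\mu\to\Omega$ is injective and commutes with the $T_k$.
\end{Rem}

\begin{Rem}
The proof of $\End_{\A}V^{\otimes r}=\B$ is valid without change over any field, for any nonzero
$q$ which is not a root of unity.
\end{Rem}

\section{The hook decomposition of the tensor space}
It remains to say which irreducible modules occur in $W$. For this we use two standard facts about
$\Hk_r$ (see \cite[\S\S6.1, 9.1, 10.1]{G-P}).
\begin{enumerate}
\item $\Hk_r$ is split semisimple over $\K$. Its irreducible modules $H_\lambda$ are indexed by the
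partitions $\lambda$ of $r$, as for $\mathfrak{S}_r$. The modules $H_{(r)}$ and $H_{(1^r)}$ are one
dimensional, and the generators act on them as $q$ and $-q^{-1}$ respectively.
\item (Pieri's rule.) Let $\kappa$ be a partition of $l$. Inducing $H_\kappa\otimes H_{(k)}$ from
$\Hk_l\otimes\Hk_k$ to $\Hk_{l+k}$ gives the direct sum of the $H_\lambda$ such that $\lambda$ is
obtained from $\kappa$ by adding $k$ boxes, no two in one column (a horizontal strip). The same
holds for $H_\kappa\otimes H_{(1^k)}$, with no two boxes in one row (a vertical strip).
\end{enumerate}
Let $H(m,n;r)$ be the set of partitions $\lambda$ of $r$ with $\lambda_{m+1}\le n$. The
combinatorial argument below is the classical one for $q=1$; compare \cite{B-R}.

\begin{Theo}[\cite{Moon}, \cite{Mit}]
There are pairwise non-isomorphic, absolutely irreducible $\Uq$-modules $V_\lambda$ such that
\[
V^{\otimes r}\cong\bigoplus_{\lambda\in H(m,n;r)}H_\lambda\otimes V_\lambda
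\]
compatibly with both actions, and $\A\cong\bigoplus_{\lambda\in H(m,n;r)}\End H_\lambda$. These
statements and Theorem \ref{SW} remain true over every extension field of $\K$, in particular over
$\overline{\mathbb{Q}(q)}$.
\end{Theo}
\begin{proof}
Put $V_\lambda=\Hom_{\Hk_r}(H_\lambda,W)$ and $\Gamma=\{\lambda\mid V_\lambda\ne0\}$. By (1) and
Theorem \ref{SW},
\[
W\cong\bigoplus_{\lambda\in\Gamma}H_\lambda\otimes V_\lambda,\qquad
\A\cong\bigoplus_{\lambda\in\Gamma}\End H_\lambda,\qquad
\B\cong\bigoplus_{\lambda\in\Gamma}\End V_\lambda .
\]
These decompositions persist under extension of scalars. They give all the assertions once we show
that $\Gamma=H(m,n;r)$.

Let $u$ be the weakly increasing word of weight $\mu$. It spans a one dimensional module over the
subalgebra $\Hk_{\mu_1}\otimes\cdots\otimes\Hk_{\mu_{m+n}}$ of $\Hk_r$, the generators of the $a$-th
factor acting as $t_a$. By Proposition \ref{A}(1), the module induced from $\K u$ maps onto $W_\mu$.
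Both have dimension $r!/\prod_a\mu_a!$, so they are isomorphic. By (2), it follows that
$\lambda\in\Gamma$ if and only if $\lambda$ can be built from the empty diagram by adding $m$
horizontal strips and then $n$ vertical strips, where empty strips are allowed.

In such a construction the horizontal strips lie in the first $m$ rows, and each vertical strip adds
at most one box to row $m+1$. Hence $\lambda_{m+1}\le n$. Conversely, if $\lambda_{m+1}\le n$, take
the first $m$ rows of $\lambda$ as the horizontal strips and the at most $n$ columns of the remaining
diagram as the vertical strips.
\end{proof}

\end{document}
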